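# Cubulating surface-by-free groups by puncturing the fibre

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mj proved that a surface-by-free group is cubulable and virtually special when its monodromy group acts on a sufficiently tight, thick tree of homologous curves. We give a short proof that uses no hyperbolic 3-manifolds. The main step is Behrstock's inequality, applied in the once-punctured fibre. The proof shows that the thickness and homology hypotheses are unnecessary and that tightness 60 suffices in every genus. We also reprove Mj's uniform estimate for stairsteps in his model metric.

## 1. Results

Let $S$ be a closed oriented surface of genus $g\ge2$, and let $\pi=\pi_1(S,p)$. A subgroup $Q\le \mathrm{Mod}(S)$ determines an extension
$$1\to\pi\to G\to Q\to1 .$$
Write $\mathcal C$ for the curve graph and $\mathcal{AC}$ for the arc-and-curve graph.

An **$L$-tight tree** is a tree $T$ of bounded valence with a nonseparating curve $c_v$ at each vertex $v$, such that:

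- adjacent vertices carry distinct, disjoint curves;
- $d_{\mathcal C(S\setminus c_v)}(c_u,c_w)\ge L$ for distinct neighbours $u,w$ of $v$.

It is **$R$-thick** if, for all vertices $u,v,w$, the projections of $c_u$ and $c_w$ to any proper essential subsurface of $S\setminus c_v$ are at most $R$ apart.

### Previous results

If $Q$ is generated by one pseudo-Anosov, then $G$ is a closed hyperbolic 3-manifold group, so it is cubulable [BW] and virtually special [Ag].

In higher rank, the best result I know is the main theorem of Mj [Mj1, Theorem 1.9]. It gives the conclusion of Theorem A below when $T$ is $R$-thick, all the $c_v$ are homologous, and $L$ is large in terms of $g$, $R$ and the valence. Mj constructs a 2-complex called a stairstep and proves that it is quasiconvex [Mj1, Theorem 4.7]. His proof uses:

- a model metric based on the ending lamination theorem, and its uniform hyperbolicity [Mj2];
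- geometric limits of Kleinian surface groups and the covering theorem;
- a flaring criterion for quasiconvexity;
- a reduction theorem of Manning, Mj and Sageev.

I know of no other proof.

### What is new

**Theorem A.** *Let $Q\le\mathrm{Mod}(S)$ be a nontrivial free group acting freely and cocompactly on a $60$-tight tree $T$, with $c_{qv}=q(c_v)$. Then $Q$ is convex cocompact, and $G$ is hyperbolic and has a quasiconvex hierarchy. Hence $G$ is cubulable and virtually special.*

This contains [Mj1, Theorem 1.9]. (The tree there contains a free orbit. Since it is locally finite and $Q$ is torsion-free, the whole action is free.)

The proof occupies §§2–5 and uses none of the four tools above. Beyond basic facts about surfaces and hyperbolic groups, it quotes two results, both also needed in [Mj1].

- If an orbit map $Q\to\mathcal C(S)$ is a quasi-isometric embedding, then $Q$ is convex cocompact [KL, Ha1]. If $Q$ is also free, then $G$ is hyperbolic [FM].
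- A hyperbolic group has a *quasiconvex hierarchy* if finitely many successive splittings over quasiconvex subgroups reduce it to trivial groups. Such a group is virtually compact special and cocompactly cubulated [Wi].

Theorem A does not need Mj's technical theorem [Mj1, Theorem 4.7]. In §6 we recover that statement too, with the same uniformity. Here $X$ is the universal cover of Mj's model, $d$ is its metric, and $d_{te}$ is its tube-electrified pseudometric. The definitions are recalled in §§3 and 6.

**Theorem B.** *Given $g,R,V_0$, there are $\delta,L_0,C$ with the following property. Let $T$ be an $L$-tight, $R$-thick tree of homologous curves, with $L\ge L_0$ and valence at most $V_0$. Let $Z\subset X$ be an elevation of a stairstep of $T$. Then:*

1. *$(X,d_{te})$ is $\delta$-hyperbolic.*
2. *$Z$, with its induced path pseudometric, is $C$-quasi-isometrically embedded in $(X,d_{te})$.*
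3. *The stairstep is $\pi_1$-injective.*
4. *If the distances $d_{\mathcal C(S\setminus c_v)}(c_u,c_w)$, for neighbours $u,w$ of $v$, are bounded above, then $(X,d)$ is hyperbolic and $Z$ is quasiconvex in it.*

The model and the hyperbolicity assertions in (1) and (4) come from the separate paper [Mj2]. They are quoted in [Mj1], and I quote them too, in §6 only. All the assertions about the stairstep are proved here. I do not discuss the variant for separating curves in [Mj1, §8].

### The idea

A stairstep is built from horizontal subsurfaces (treads) and vertical pieces (risers). A path in its universal cover can return many times to the same curve of $S$, so the curve graph does not detect its progress. However, a *lift* of a curve determines a simple loop based at $p$. The loops of the successive risers along a path make large angles in the arc graph of $(S,p)$, so they move off at linear speed. This gives incompressibility at once, and it is the main step towards quasiconvexity.

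Stairsteps are due to Mj, following Cooper, Long and Reid [CLR]. Studying $G$ through the punctured surface follows [KLS, DKL].

## 2. Large angles

Let $\mathcal A$ be the arc graph of $(S,p)$. Its vertices are the essential simple loops based at $p$, unoriented and up to isotopy fixing $p$. Two are adjacent if they can be drawn to meet only at $p$. This graph is connected [Hat].

In this section $\Gamma$ is either $\mathcal C(S)$ or $\mathcal A$. Realize its vertices as geodesics in a complete finite-area hyperbolic metric on $S$ or on $S\setminus p$, respectively. For a vertex $a$ that does not separate $S$, define $Y_a$ as follows.

- If $a$ is a curve, then $Y_a=S\setminus a$.
- If $a$ is a loop, straighten a punctured annular neighbourhood of $a$ to a pair of pants $P_a$ with cusp $p$ and two geodesic boundary curves. Then $Y_a$ is the complement of $P_a$.

In both cases $Y_a$ is the interior of a surface of genus $g-1$ with two boundary components. Every vertex $x\ne a$ meets $Y_a$; for loops, this holds because $a$ is the only vertex contained in $P_a$.

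For $x,y\ne a$, let $d_a(x,y)$ be the diameter in $\mathcal{AC}(Y_a)$ of the set of components of $x\cap Y_a$ and of $y\cap Y_a$. This satisfies the triangle inequality. It is at most $1$ when $x$ and $y$ are equal or adjacent.

We use the standard surgery bound: in both $\mathcal C(Y_a)$ and $\mathcal{AC}(Y_a)$,
$$\text{distance}\le\text{intersection number}+2. \tag{2.1}$$
For two curves see [Bo, §1]. If one vertex is an arc, surger the other along an initial segment of that arc and induct.

Replace each arc by an essential curve in the frontier of a neighbourhood of its union with $\partial Y_a$. Disjoint vertices become curves that cross at most four times. So $d_{\mathcal C}\le 6\,d_{\mathcal{AC}}$ on curves, and in a $60$-tight tree
$$d_{\mathcal{AC}(S\setminus c_v)}(c_u,c_w)\ge10\quad\text{for distinct neighbours }u,w\text{ of }v. \tag{2.2}$$

The first lemma is Behrstock's inequality [Be], with Leininger's proof (see [Man]).

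**Lemma 1.** *Let $a\ne b$ be nonseparating vertices, and let $x\ne a,b$.*

(i) *If a component of $x\cap Y_a$ crosses $b$ at least three times, then $d_b(x,a)\le2$.*

(ii) *If $d_a(x,b)\ge5$, then $d_b(x,a)\le 2$.*

*Proof.* (i) The given component contains a whole component of $x\cap Y_b$. This is clear if $b$ is a curve. If $b$ is a loop, it holds because a simple proper geodesic arc in $P_b$ crosses $b$ at most twice. That component of $x\cap Y_b$ lies in $Y_a$, so it is disjoint from $a$. Hence $d_b(x,a)\le2$.

(ii) Some component of $x\cap Y_a$ is at distance at least $5$ from some component of $b\cap Y_a$. By (2.1) they cross at least three times, so (i) applies. ∎

The second lemma is a version of a familiar induction; compare Bromberg's argument in [Mj2, §2.1].

**Lemma 2.** *Let $a_0,\dots,a_n$, with $n\ge1$, be nonseparating vertices of $\Gamma$. Suppose that consecutive ones are distinct and that $d_{a_i}(a_{i-1},a_{i+1})\ge8$ for $0<i<n$. Then*
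$$d_\Gamma(a_0,a_n)\ge n\qquad\text{and}\qquad d_{a_n}(a_0,a_{n-1})\le2 .$$

*Proof.* Say that $x$ is *behind* $a_i$ if $x\ne a_i$ and $d_{a_i}(x,a_{i-1})\le2$. Thus $a_0$ is behind $a_1$.

Suppose that $x$ is behind $a_i$, where $i<n$, and that $y$ is equal or adjacent to $x$. We claim that $y$ is behind $a_{i+1}$. This is clear if $y=a_i$. Otherwise $d_{a_i}(y,a_{i-1})\le3$, so $d_{a_i}(y,a_{i+1})\ge5$. Then $y\ne a_{i+1}$, and Lemma 1(ii) gives the claim.

By induction, every vertex within distance $n-1$ of $a_0$ is behind $a_n$. Both conclusions follow. ∎

From now on $T$ is $60$-tight. By (2.2) and Lemma 2, **the map $v\mapsto c_v$ is an isometric embedding $T\to\mathcal C(S)$.**

## 3. Stairsteps are incompressible

Let $B$ be a tree that is a union of finite subtrees $B_v$, one for each vertex of $T$. We require that $B_v$ and $B_w$ meet in a single common leaf $m_{vw}$ when $v,w$ are adjacent, and are disjoint otherwise. For Theorem A we take $B=T$, with $B_v$ the closed ball of radius $\frac12$ about $v$.

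A **stairstep** in $S\times B$ is a union of risers and treads. We use two kinds.

- **Single stairsteps** are those of [Mj1] and Theorem B. The curves are homologous, and adjacent ones are drawn disjointly. The risers are the sets $c_v\times B_v$. For each edge $vw$ there is one tread $F\times\{m_{vw}\}$, where $F$ is a subsurface with boundary $c_v\cup c_w$.
- **Double stairsteps** need no homology hypothesis. Choose closed annuli $A_v$ with core $c_v$, disjoint for adjacent vertices. The risers are the components of the sets $\partial A_v\times B_v$. The treads are the components of the sets $\big(S\setminus\operatorname{int}(A_v\cup A_w)\big)\times\{m_{vw}\}$.

In either case, a tread over $m_{vw}$ has a boundary curve isotopic to $c_v$ and one isotopic to $c_w$, since neither curve separates $S$. In particular it is not an annulus. A riser over $B_v$ is attached to exactly one tread, along one circle, over each $m_{vw}$.

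Let $Z$ be the universal cover of a component of a stairstep, and lift the inclusion to a map $Z\to\widetilde S\times B$. The space $Z$ is a tree of lifted treads and lifted risers. Let $\Theta$ be the underlying bipartite tree. Distinct treads attached to one lifted riser over $B_v$ lie over distinct points $m_{vw}$.

A lifted riser $r$ maps onto a set $\ell\times B_v$, where $\ell$ is a lift of a simple closed curve. The stabilizer of $\ell$ in $\pi$ is generated by a simple loop at $p$: isotope the curve so that a point of $\ell$ moves to the base point of $\widetilde S$. Essential simple loops that are homotopic relative to $p$ are isotopic relative to $p$ [Ep, Theorem 4.1]. So $r$ determines a nonseparating vertex $a_r\in\mathcal A$.

**Proposition 3.** *For any two lifted risers $r,r'$ of $Z$,*
$$d_\Theta(r,r')\le 2\,d_{\mathcal A}(a_r,a_{r'}).$$
*Consequently every component of the stairstep is $\pi_1$-injective.*

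*Proof.* Let $r$ lie over $B_v$. The inclusion $Y_{a_r}\subset S$ is isotopic to the inclusion of the complement of an annulus about $c_v$. This identifies the curves of $Y_{a_r}$ with those of $S\setminus c_v$, preserving distances in $\mathcal{AC}$.

Suppose that $r'\ne r$ is attached to the same lifted tread $\widetilde F$ as $r$, and that this tread lies over $m_{vw}$. We claim:
$$a_{r'}\ne a_r,\text{ and every component of }a_{r'}\cap Y_{a_r}\text{ is adjacent to }c_w\text{ in }\mathcal{AC}(Y_{a_r}). \tag{3.1}$$

Isotope $F$ so that the base point of $\widetilde S$ lies in the interior of $\widetilde F$. This changes no stabilizers. Now $a_r$ and $a_{r'}$ generate the stabilizers in $\pi_1(F,p)$ of two distinct boundary lines of $\widetilde F$. These subgroups are distinct because $F$ is not an annulus.

Each of the two generators is conjugate in $\pi_1(F,p)$ to a boundary curve, so it is represented by a simple loop in the interior of $F$. Both loops therefore miss a boundary curve of $F$ isotopic to $c_w$. Since $c_w\ne c_v$, the geodesic representative of that curve lies in $Y_{a_r}$, and it misses $a_{r'}$. This proves (3.1).

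Now let $r_0,\dots,r_n$ be the successive risers on a geodesic of $\Theta$, and put $a_i=a_{r_i}$. Suppose $0<i<n$ and $r_i$ lies over $B_v$. The treads before and after $r_i$ lie over $m_{uv}$ and $m_{vw}$, with $u\ne w$. By (2.2) and (3.1),
$$d_{a_i}(a_{i-1},a_{i+1})\ge10-2=8 .$$
Lemma 2 gives $d_{\mathcal A}(a_0,a_n)\ge n$, which is the required inequality.

Finally, let $h$ be a deck transformation of $Z$ with trivial image in $\pi$. Then $a_{hr}=a_r$, so $hr=r$. Thus $h$ lies in the fundamental group of a riser. That group injects into $\pi$, so $h=1$. ∎

## 4. Two criteria

The next lemma repeats the usual proof of the Morse lemma [BH, III.H.1.7].

**Lemma 4.** *Let $W$ be a subset of a $\delta$-hyperbolic geodesic space. Suppose that any $y,z\in W$ are joined by a concatenation of at most $Kd(y,z)+K$ geodesics, each lying in the $K$-neighbourhood of $W$. Then $W$ is quasiconvex.*

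*Proof.* Let $y,z\in W$. Choose $x\in[y,z]$ at maximal distance $D$ from $W$.

Let $y'\in[y,x]$ be at distance $2D+1$ from $x$, and choose $y''\in W$ within $D+1$ of $y'$. If $[y,x]$ is too short for this, put $y'=y''=y$. Define $z',z''$ in the same way. The segments $[y',y'']$ and $[z'',z']$ stay at distance at least $D$ from $x$, and $d(y'',z'')\le6D+4$.

Join $y''$ to $z''$ as in the hypothesis. We obtain a path from $y'$ to $z'$ made of $k\le K(6D+5)+2$ geodesics, all at distance at least $D-K$ from $x$. Each side of a geodesic $(k+1)$-gon lies within $\delta\lceil\log_2k\rceil$ of the union of the others. Hence $D-K\le\delta\lceil\log_2k\rceil$, which bounds $D$ in terms of $\delta$ and $K$. ∎

**Corollary 5.** *Let a hyperbolic group $G$ act on a connected graph $\Gamma$. Let $H\le G$ act on a connected graph $\Delta$ with finite quotient and with vertex stabilizers quasiconvex in $G$. Suppose there are vertices $o\in\Delta$ and $a\in\Gamma$ such that $d_\Delta(o,ho)\le2\,d_\Gamma(a,ha)$ for all $h\in H$. Then $H$ is quasiconvex in $G$.*

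*Proof.* Choose representatives $o=o_1,\dots,o_s$ of the vertex orbits of $\Delta$, with stabilizers $H_i$. Represent each orbit of oriented edges by a pair $(o_i,eo_j)$, with $e$ in a finite set $E\subset H$. If $h'o_i$ is adjacent to $h''o_j$, then $h'^{-1}h''\in H_iEH_j$.

So each $h\in H$ is a product of at most $3d_\Delta(o,ho)+1$ elements of $E\cup H_1\cup\dots\cup H_s$. The orbit map $G\to\Gamma$ is Lipschitz, so this number is at most linear in $|h|_G$. In a Cayley graph of $G$, geodesics between successive partial products stay uniformly close to $H$. Apply Lemma 4. ∎

The second criterion concerns a single tread. Fix a hyperbolic metric on $S$ and two disjoint simple closed geodesics. Let $\Omega\subset\mathbb H^2$ be the closure of a complementary region of their lifts. It is convex, and we call its boundary geodesics *sides*.

Call a geodesic $\ell$ **$N$-peripheral** if $\ell\cap\Omega$ lies in the $N$-neighbourhood of a single side. For example, if $\ell\cap\Omega$ has length at most $t$, then $\ell$ is $(t+\operatorname{diam}S)$-peripheral.

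**Lemma 6.** *Let $\ell_0,\dots,\ell_k$ be $N$-peripheral geodesics such that consecutive ones intersect and $\ell_0,\ell_k$ are sides. Then one can pass from $\ell_0$ to $\ell_k$ in at most $2k$ moves, each between two sides at distance at most $2N$.*

*Proof.* Travel from $\ell_0$ to $\ell_k$ along segments of $\ell_1,\dots,\ell_{k-1}$. Each segment that meets $\Omega$ does so in a connected set within $N$ of a side; record that side. Whenever the path leaves $\Omega$, it returns through the side by which it left; record that side too. The recorded sides, in order, give the required moves. ∎

## 5. Proof of Theorem A

Since $T$ embeds isometrically in $\mathcal C(S)$, the group $Q$ is convex cocompact and $G$ is hyperbolic.

Conjugation by an element of $G$ is an automorphism of $\pi$, induced by a homeomorphism of $(S,p)$. So $G$ acts on $\mathcal A$. It also acts on the circle $\partial\pi$, and hence on the geodesics of $\mathbb H^2=\widetilde S$, preserving the relation of crossing.

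### Step 1. An invariant double stairstep

Choose a finite subtree $T_0\subset T$ containing exactly one vertex from each orbit. Then $Q$ has a free basis $q_1,\dots,q_n$ such that the remaining edge orbits are represented by edges $\{v_j,q_jw_j\}$, with $v_j,w_j\in T_0$.

Choose annuli $A_v$ for $v\in T_0$, disjoint for adjacent vertices. Represent $q_j$ by a diffeomorphism that carries $A_{w_j}$ off $A_{v_j}$. Since $Q$ is free, this defines an action of $Q$ on $S$. Put $A_{qv}=qA_v$.

The resulting double stairstep in $S\times T$ is $Q$-invariant. It descends to a compact subcomplex $\mathcal T$ of the bundle $M=(S\times T)/Q$, and $\pi_1M=G$.

### Step 2. Tread groups are quasiconvex

This is a special case of [DKL, Theorem 1.3], but here it has a short direct proof.

Let $F$ be a tread over $m_{vw}$. In this step all curves are geodesics in a fixed hyperbolic metric. Let $\Omega$ be the region, bounded by lifts of $c_v\cup c_w$, on which $\pi_1F$ acts cocompactly.

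*We claim that, for some $N$, every lift of every $c_z$ is $N$-peripheral.* Lifts of $c_v$ and $c_w$ are sides of $\Omega$ or miss it. Every other $c_z$ crosses $c_v\cup c_w$, and it suffices to bound the lengths of the arcs into which it is cut. We may ignore the finitely many $z$ with $d_T(w,z)\le3$.

For any other $z$, let $t\in[w,z]$ be the vertex at distance $3$ from $w$. Apply Lemma 2 to the paths $[w,t]$ and $[z,t]$. Together with (2.2), this gives
$$d_{c_t}(c_z,c_w)\ge10-2-2>2 .$$
By Lemma 1(i), each arc of $c_z\setminus c_w$ crosses $c_t$ at most twice. But $c_w$ and $c_t$ are at distance $3$ in $\mathcal C(S)$, so they cut $S$ into convex polygons. There are only finitely many possible $t$, so the arcs have bounded length. This proves the claim.

Let $\Gamma$ be the graph whose vertices are the lifts of all the $c_z$, adjacent when they cross. The group $G$ acts on it. It is connected, because the lifts of a filling pair form a connected set that meets every geodesic.

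Let $\Delta$ be the graph whose vertices are the sides of $\Omega$, adjacent when they are within $2N$. By Lemma 6, $\Delta$ is connected and $d_\Delta\le2d_\Gamma$ on sides. The group $\pi_1F$ acts on $\Delta$ with finite quotient and cyclic vertex stabilizers. Cyclic subgroups of $G$ are quasiconvex, so Corollary 5 shows that $\pi_1F$ is quasiconvex.

### Step 3. The components of $\mathcal T$ are quasiconvex

By Proposition 3, each elevation $Z\subset\widetilde S\times T$ of a component of $\mathcal T$ is simply connected. So the fundamental group of that component embeds in $G$ as the stabilizer $H$ of $Z$.

The group $H$ acts on $\Theta$ with finite quotient. Its vertex stabilizers are tread groups and cyclic groups, which are quasiconvex. The map $r\mapsto a_r$ is $H$-equivariant. By Proposition 3 and Corollary 5, applied with $\Delta=\Theta$ and $\Gamma=\mathcal A$, the group $H$ is quasiconvex.

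### Step 4. The hierarchy

Over the interior of an edge, $\mathcal T$ is an embedded surface in a 3-manifold. Near the fibre over a vertex $v$, it is the product of $\partial A_v$ with a star. So it has an interval-bundle neighbourhood in $M$.

Cutting along $\mathcal T$ expresses $G$ as a finite graph of groups. A two-sided component with group $H$ contributes the edge group $H$. A one-sided component contributes a vertex group $H$ and an edge group of index two in $H$. By Step 3, all the edge groups are quasiconvex.

The cut-open space consists of finitely many blocks $A_v\times B_v$ and $(S\setminus\operatorname{int}A_v)\times B_v$. The only parts of the fibre over $m_{vw}$ that have not been cut are $A_v$ and $A_w$. So the blocks are glued to each other along essential annuli. Likewise, a component of $\mathcal T$ consists of treads and risers glued along essential circles.

Every vertex group is therefore a finite graph of finitely generated free groups with cyclic edge groups. Split along these cyclic groups, and then split the free groups along trivial groups. Each edge group used is undistorted in $G$, and hence in the subgroup being split. This is a quasiconvex hierarchy, and Wise's theorem completes the proof. ∎

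**Examples.** Theorem A applies in every genus and every rank. Fix a nonseparating curve $c$. Choose nonseparating curves $u_1,\dots,u_{2n}$ of $S\setminus c$ that are pairwise at distance at least $60$ in $\mathcal C(S\setminus c)$. Choose mapping classes $q_j$ with $q_j(c)=u_j$ and $q_j(u_{n+j})=c$.

The Cayley tree of the free group on the symbols $q_j$, labelled by $c_q=q(c)$, is $60$-tight. It embeds in $\mathcal C(S)$, so the $q_j$ freely generate a group to which Theorem A applies. These curves are not all homologous. In genus two, distinct disjoint nonseparating curves are never homologous.

## 6. Proof of Theorem B

Assertion (3) is Proposition 3. For the rest we need the model in which the theorem is stated.

### 6.1 The model

Here $B$ is the blown-up tree of [Mj2], the subtrees $B_v$ are its tree-links, and $X=\widetilde S\times B$. Write $\Pi:X\to B$ for the projection and $S_b=S\times\{b\}$. The path metric $d$ is lifted from $S\times B$. The pseudometric $d_{te}$ is obtained from it by giving length zero to the horizontal direction in each riser.

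Fix a hyperbolic surface $S_0$ of genus $g$. We use only the following properties of the model, in which $K$ depends only on $g,R,V_0$.

- **(M1)** Over each unit ball $I\subset B$, the bundle is $K$-bi-Lipschitz to $S_0\times I$, by a map commuting with the projections to $I$. Distinct points $m_{vw}$ are at least $L-K$ apart.
- **(M2)** Each riser is the metric product of a unit circle with $B_v$. Distinct lifted risers are at least $1/K$ apart.
- **(M3)** There are $K$-quasi-isometric embeddings $\beta_v:B_v\to\mathcal C(S\setminus c_v)$ such that $\beta_v(b)$ has length at most $K$ in $S_b$.
- **(M4)** For large $L$, the space $(X,d_{te})$ is $K$-hyperbolic, and $(X,d)$ is strongly hyperbolic relative to the lifted risers.

Properties (M1)–(M3) describe the construction in [Mj2, §§2–3]; see also [Mj1, §§2 and 5.4]. Property (M1) is stated there for unit segments, and a unit ball is a union of boundedly many segments. For (M3), the block over $B_v$, minus its riser, is modelled on the universal curve, with cusps removed, over a tree following thick Teichmüller geodesics of $S\setminus c_v$. Short curves along a thick Teichmüller geodesic form a parametrized quasigeodesic [RS, Lemma 4.4].

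Property (M4) is the main theorem of [Mj2], and it contains assertion (1).

Below, implied constants depend only on $g$ and $K$. We write $d_Z$ for the path pseudometric that $d_{te}$ induces on $Z$.

**Steps.** A *step* is a pair of points of $X$ that either are at $d$-distance less than $1/K$ (a *short step*), or lie in the same fibre and the same lifted riser.

A path of $d_{te}$-length $t$ can be replaced by $O(t+1)$ steps. To see this, cut it into pieces of length less than $1/K$. By (M2) each piece meets at most one lifted riser, so it can be replaced by $O(1)$ steps. If the path lies in $Z$, the steps can be taken between points of $Z$.

**Short loops.** For $x\in X$, let $\mathcal L(x)\subset\mathcal A$ be the set of loops that, as elements of $\pi$, move $x$ by at most $D$ within its fibre. Here $D=O(1)$ is a large constant.

Lift a chart from (M1) so that $x$ goes to a fixed compact fundamental domain of $\widetilde S_0$. Fix three pairwise filling curves on $S_0$. If $D$ is large enough, we obtain the following.

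- **(L1)** A homeomorphism of pointed surfaces carries $\mathcal L(x)$ into a fixed finite set of loops on $S_0$. It also carries the curves of length at most $K$ in $S_{\Pi x}$ into a fixed finite set.
- **(L2)** If $x,y$ is a short step, then $\mathcal L(x)\cap\mathcal L(y)$ contains three loops whose curves pairwise fill $S$. This includes the case $x=y$. If $x$ lies on a lifted riser $r$, then $a_r\in\mathcal L(x)$.

### 6.2 A compactness lemma

Let $Y=S_0\setminus c$, where $c$ is a nonseparating simple closed geodesic. The graph $\mathcal C(Y)$ is hyperbolic [MM]. We use Klarreich's theorem [Kl, Ha2]: if a sequence of curves converges to a point of $\partial\mathcal C(Y)$, then every Hausdorff limit of their geodesic representatives contains a minimal lamination that fills $Y$.

**Lemma 7.** *Let $c,c'$ be disjoint nonseparating simple closed geodesics on $S_0$, let $\Omega$ be a complementary region of their lifts as in §4, and let $K'\ge1$. There is an integer $N$ with the following property.*

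*Suppose that $\beta_0,\dots,\beta_k$, with $k\ge N$, is a $K'$-quasigeodesic in $\mathcal C(S_0\setminus c)$, and that $\beta_j$ has length at most $(K')^{j+1}$. If $\alpha\ne c$ is a simple closed geodesic with $d_c(\alpha,\beta_k)\le K'$, then every lift of $\alpha$ is $3N$-peripheral.*

*Proof.* Choose $\epsilon\le1$ so that distinct lifts of $c$ and $c'$ are more than $2\epsilon$ apart. It suffices to find $N\ge\operatorname{diam}S_0$ such that every segment of $\alpha$ of length $2N$ missing $c\cup c'$ has its midpoint within $\epsilon$ of $c$. Indeed, for a lift $\ell$ of $\alpha$, either $\ell\cap\Omega$ then has length at most $2N$, or it stays within $\epsilon$ of one side except on end segments of length $N$.

Suppose there is no such $N$. For each large $N$ take a counterexample, with offending segment $\sigma_N$. Let $\gamma_N$ be a simple closed geodesic in $Y=S_0\setminus c$ that does not cross the component of $\alpha\cap Y$ containing $\sigma_N$. It lies within $6(K'+1)$ of $\beta_k$ in $\mathcal C(Y)$.

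For each $j$ there are only finitely many possibilities for $\beta_j$. So, along a subsequence, the quasigeodesics converge to a quasigeodesic ray, and the $\gamma_N$ converge to its endpoint in $\partial\mathcal C(Y)$. Pass to a further subsequence so that:

- the $\gamma_N$ converge to a lamination containing a minimal lamination $\lambda$ that fills $Y$;
- the $\sigma_N$, based at their midpoints, converge to a complete geodesic $\sigma$.

Then $\sigma\ne c$, and $\sigma$ crosses none of $c,c',\lambda$. The components of $Y\setminus\lambda$ are ideal polygons and crowns. So some end of $\sigma$ coincides with, or is asymptotic to, a half-leaf of $\lambda$. Every half-leaf is dense in $\lambda$, and $\lambda$ crosses $c'$. Hence $\sigma$ crosses $c'$, a contradiction. ∎

### 6.3 One tread and its risers

**Proposition 8.** *Suppose $L$ is large in terms of $g$ and $K$. If $y,z$ lie in the union of one lifted tread of $Z$ and the lifted risers attached to it, then $d_Z(y,z)=O(d_{te}(y,z)+1)$.*

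*Proof.* Let the tread be a lift of $F\times\{m\}$, where $m=m_{vw}$. Each of its points is within $O(1)$ of its boundary. So we may assume that $y$ and $z$ lie on attached risers $r$ and $r'$.

If $r=r'$, then $d_Z(y,z)\le d_B(\Pi y,\Pi z)\le K\,d_{te}(y,z)$.

Suppose $r\ne r'$. Join $y$ to $z$ by steps $x_0,\dots,x_n$, with $n=O(d_{te}(y,z)+1)$. We bound the vertical and horizontal parts of a path in $Z$ separately.

**(a) The distances $d_B(\Pi y,m)$ and $d_B(\Pi z,m)$ are $O(n)$.**

By symmetry it suffices to treat $y$. Say that $r$ lies over $B_v$, and put $a=a_r$. For $x\in X$, let $\rho(x)\subset\mathcal{AC}(Y_a)$ be the set of arcs in which the loops of $\mathcal L(x)\setminus\{a\}$ meet $Y_a$. This set is nonempty by (L2).

By (L1), $\rho(x)$ has diameter $O(1)$, and if $x\in r$ it lies within $O(1)$ of $\beta_v(\Pi x)$. By (L2), the two ends of a step either share a loop other than $a$, or lie in $r$ over the same point of $B$. So $\rho$ moves by $O(1)$ in each step.

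Since $a_{r'}\in\mathcal L(z)$, (3.1) shows that $\rho(z)$ is within $O(1)$ of $c_w$. In turn $c_w$ is within $O(1)$ of $\beta_v(m)$, because both have bounded length in $S_m$. Hence $\beta_v(\Pi y)$ and $\beta_v(m)$ are $O(n)$ apart, and (M3) gives (a).

**(b) A path in the tread of $d_{te}$-length $O(n)$ joins $r$ to $r'$.**

Identify $S_m$ with $S_0$ by (M1). Let $\Omega\subset\mathbb H^2$ be the region corresponding to the lifted tread. The axes of $a_r$ and $a_{r'}$ are sides of $\Omega$.

Call a loop *usable* if it lies in some $\mathcal L(x)$ and its curve is not isotopic to a nonperipheral curve of $F$. Riser loops are usable, since each $c_t$ equals or crosses one of $c_v,c_w$. Among three pairwise filling loops of $\mathcal L(x)$, at least two cross $c_v$, and these are usable.

By (L2), we can choose a usable loop in each $\mathcal L(x_{j-1})\cap\mathcal L(x_j)$. Each $\mathcal L(x_j)$ also contains a usable filling pair. By (L1), the axes of any two loops of $\mathcal L(x_j)$ are connected by $O(1)$ successively crossing lifts of that pair. So the axes of $a_r$ and $a_{r'}$ are connected by $O(n)$ axes of usable loops, with consecutive ones intersecting.

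*We claim that the axis of every usable loop is $O(1)$-peripheral.* Let $\alpha$ be the curve of such a loop, so that $\alpha$ has length at most $D$ in some $S_b$. We may assume that $\alpha\ne c_v,c_w$. By symmetry we may assume that $b=m$ or that $b$ is on the same side of $m$ as $B_w$. Let $b'$ be the last point of $[m,b]$ in $B_w$. Then
$$d_{c_w}\big(\alpha,\beta_w(b')\big)=O(1). \tag{6.1}$$

If $b'=b$, this holds because both curves have bounded length in $S_b$. Otherwise $b\in B_t$ for some $t\ne w$, and $b'=m_{wu}$, where $u$ is the vertex after $w$ on $[w,t]$. The curves $\alpha,c_t$ have bounded length in $S_b$, and the curves $c_u,\beta_w(b')$ have bounded length in $S_{b'}$. Lemma 2 gives $d_{c_w}(c_t,c_u)\le2$. Now (6.1) follows from (2.1) and the triangle inequality.

Sample $\beta_w$ at unit intervals along $[m,b']$. By (M1), (M3) and (6.1), this sequence satisfies the hypotheses of Lemma 7, with $c=c_w$, $c'=c_v$ and some $K'=O(1)$, provided it is long enough. Since $c_v$ and $c_w$ have bounded length in $S_m$, only finitely many pairs $(c,c')$ occur. So a single $N=O(1)$ serves in Lemma 7. Assume $L\ge N+K$.

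- If $d_B(m,b)\ge N$, then $d_B(m,b')\ge N$ by (M1), and Lemma 7 proves the claim.
- If $d_B(m,b)<N$, then $\alpha$ has length $O(1)$ in $S_m$. Since the loop is usable, each lift of $\alpha$ misses $\Omega$ or meets it in a segment no longer than $\alpha$. Again the claim holds.

Lemma 6 now gives $O(n)$ sides leading from the axis of $a_r$ to that of $a_{r'}$, with consecutive sides $O(1)$ apart. The boundary curves of the tread have bounded length, so each side is within Hausdorff distance $O(1)$ of the corresponding boundary line of the lifted tread.

Join consecutive boundary lines by paths of length $O(1)$ in the fibre. Replace every excursion out of the tread by a boundary segment. Boundary segments have $d_{te}$-length zero, so this proves (b). Together, (a) and (b) prove the proposition. ∎

### 6.4 Conclusion

*Proof of (2).* Join $y,z\in Z$ by a path in $Z$ of $d_{te}$-length at most $d_Z(y,z)+1$. To pass from one lifted tread to another, the path must cross a riser between two distinct points $m_{vw}$. So a subpath of length less than $L-K$ meets at most one lifted tread.

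By Proposition 8, each such subpath is a quasigeodesic of $(X,d_{te})$, with constants independent of $L$. In a hyperbolic space, a path that is a quasigeodesic with fixed constants on a sufficiently large scale is a uniform global quasigeodesic [CDP, Chapter 3]. By (M4), this proves (2) for $L\ge L_0(g,K)$.

*Proof of (4).* Under the extra hypothesis the $B_v$ have bounded diameter, so the lifted risers are uniformly quasi-isometric to lines. By the relative hyperbolicity in (M4), the space $(X,d)$ is hyperbolic, as recorded in [Mj2], and the lifted risers are uniformly quasiconvex.

By (2) and the inequality $d_{te}\le d$, any $y,z\in Z$ are joined by $O(d(y,z)+1)$ steps between points of $Z$. Each step is short or lies in a riser of $Z$. So a $d$-geodesic between its ends stays uniformly close to $Z$. By Lemma 4, $Z$ is quasiconvex. ∎

## References

- **[Ag]** I. Agol, *The virtual Haken conjecture*, Doc. Math. 18 (2013).
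- **[Be]** J. Behrstock, *Asymptotic geometry of the mapping class group and Teichmüller space*, Geom. Topol. 10 (2006).
- **[BH]** M. Bridson and A. Haefliger, *Metric Spaces of Non-positive Curvature*, Springer, 1999.
- **[Bo]** B. Bowditch, *Intersection numbers and the hyperbolicity of the curve complex*, J. Reine Angew. Math. 598 (2006).
- **[BW]** N. Bergeron and D. Wise, *A boundary criterion for cubulation*, Amer. J. Math. 134 (2012).
- **[CDP]** M. Coornaert, T. Delzant and A. Papadopoulos, *Géométrie et théorie des groupes*, Lecture Notes in Math. 1441, 1990.
- **[CLR]** D. Cooper, D. Long and A. Reid, *Bundles and finite foliations*, Invent. Math. 118 (1994).
- **[DKL]** S. Dowdall, A. Kent and C. Leininger, *Pseudo-Anosov subgroups of fibered 3-manifold groups*, Groups Geom. Dyn. 8 (2014).
- **[Ep]** D. Epstein, *Curves on 2-manifolds and isotopies*, Acta Math. 115 (1966).
- **[FM]** B. Farb and L. Mosher, *Convex cocompact subgroups of mapping class groups*, Geom. Topol. 6 (2002).
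- **[Ha1]** U. Hamenstädt, *Word hyperbolic extensions of surface groups*, arXiv:math/0505244.
- **[Ha2]** U. Hamenstädt, *Train tracks and the Gromov boundary of the complex of curves*, in *Spaces of Kleinian Groups*, Cambridge, 2006.
- **[Hat]** A. Hatcher, *On triangulations of surfaces*, Topology Appl. 40 (1991).
- **[KL]** A. Kent and C. Leininger, *Shadows of mapping class groups: capturing convex cocompactness*, Geom. Funct. Anal. 18 (2008).
- **[KLS]** A. Kent, C. Leininger and S. Schleimer, *Trees and mapping class groups*, J. Reine Angew. Math. 637 (2009).
- **[Kl]** E. Klarreich, *The boundary at infinity of the curve complex and the relative Teichmüller space*, Groups Geom. Dyn. 16 (2022).
- **[Man]** J. Mangahas, *Uniform uniform exponential growth of subgroups of the mapping class group*, Geom. Funct. Anal. 19 (2010).
- **[Mj1]** M. Mj, *Cubulating surface-by-free groups*, with an appendix by J. Manning, M. Mj and M. Sageev, arXiv:1908.03545.
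- **[Mj2]** M. Mj, *Tight trees and model geometries of surface bundles over graphs*, J. London Math. Soc. 102 (2020); arXiv:1901.02170.
- **[MM]** H. Masur and Y. Minsky, *Geometry of the complex of curves I: hyperbolicity*, Invent. Math. 138 (1999).
- **[RS]** K. Rafi and S. Schleimer, *Covers and the curve complex*, Geom. Topol. 13 (2009); arXiv:math/0701719.
- **[Wi]** D. Wise, *The Structure of Groups with a Quasiconvex Hierarchy*, Ann. of Math. Studies 209, 2021.
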